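\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thmmain}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fl}[1]{\phi^{#1}}
\newcommand{\du}{\operatorname{d}_u}
\newcommand{\ds}{\operatorname{d}_s}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}

\title{Exponential Mixing of Anosov Flows by Stable~Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

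\begin{document}

\begin{abstract}
We give a short proof that a transitive $\cC^{1+}$ Anosov flow with $\cC^1$ stable bundle mixes exponentially unless its stable and unstable bundles are jointly integrable.
For $\cC^{1+}$ stable bundles this is the theorem from which Butterley and War obtained open sets of exponentially mixing Anosov flows.
We show that flowing for a fixed time and then averaging along stable plaques contracts an explicit norm.
The argument takes place in $L^2$ of the SRB measure and uses no Markov partition, inducing scheme, twisted transfer operator or Fourier analysis.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction \& Results}

Anosov flows~\cite{Anosov67} neither expand nor contract in the direction of the orbits. Hyperbolicity alone therefore says nothing about how fast they mix, and any decay of correlations has to be extracted from the relative position of the stable and unstable foliations. The purpose of this text is to do so by elementary means when the stable foliation is differentiable.

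Let $\cM$ be a smooth compact connected Riemannian manifold and let $\fl{t}:\cM\to\cM$ be a transitive $\cC^{1+}$ Anosov flow.\footnote{We write $\cC^{k+}$ for $\cC^k$ with H\"older continuous $k$\textsuperscript{th} derivatives. The regularity of a flow is that of the map $(x,t)\mapsto\fl{t}x$.}
We denote the invariant splitting by $T\cM=\bE_s\oplus\bE_0\oplus\bE_u$ and the SRB measure by $\mu$.
The bundles $\bE_s$ and $\bE_u$ are \emph{jointly integrable} if some foliation is tangent to $\bE_s\oplus\bE_u$.
The flow \emph{mixes exponentially} if there are $C,\gamma>0$ such that
\[
\abs{\int f\cdot g\circ\fl{t}\,d\mu-\int f\,d\mu\int g\,d\mu}
\le Ce^{-\gamma t}\norm{f}_{\cC^1}\norm{g}_{\cC^1}
\]
for all $f,g\in\cC^1(\cM,\bR)$ and $t\ge0$.

Following work of Chernov~\cite{Chernov98}, Dolgopyat~\cite{Dolgopyat98} proved exponential mixing when both bundles are $\cC^1$ and they are not jointly integrable. Liverani~\cite{Liverani04} treated contact flows. In dimension three, Tsujii~\cite{Tsujii18} treated generic volume-preserving flows and Tsujii \& Zhang~\cite{TZ23} all $\cC^\infty$ mixing flows.
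Dolgopyat's method was also developed for expanding semiflows~\cite{BV05,AGY06,AM16}, to which a flow can be reduced when just its stable foliation is smooth~\cite{ABV16}.
Along these lines Butterley \& War~\cite[Theorem~1]{BW20} proved the following result for $\cC^{1+}$ stable bundles.

\begin{thmmain}\label{thm:main}
Let $\fl{t}:\cM\to\cM$ be a transitive $\cC^{1+}$ Anosov flow whose stable bundle is $\cC^1$. If $\bE_s$ and $\bE_u$ are not jointly integrable, then $\fl{t}$ mixes exponentially with respect to its SRB measure.
\end{thmmain}

\noindent
The proof in~\cite{BW20} passes to a semiflow by means of a Markov partition, whose irregular boundary must then be controlled. It bounds twisted transfer operators using exponential transversality, in the manner of~\cite{Tsujii08}, together with oscillatory integrals, and it concludes by inverting a Laplace transform.
Melbourne \& Varandas~\cite{MV23} gave a second proof, valid also for Axiom~A attractors, in which an inducing scheme replaces the Markov partition and is followed by Dolgopyat's estimate for twisted operators.
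The proof below needs none of these steps, nor does it assume that $\mu$ is mixing. It relies only on the classical properties of the invariant foliations and of $\mu$ which are listed in Appendix~\ref{app:boxes}.

Because only one bundle is required to be regular, Theorem~\ref{thm:main} applies to open sets of flows. In particular we recover~\cite[Theorem~2]{BW20}.

\begin{thmmain}\label{thm:open}
Let $\fl{t}$ be a $\cC^{2+}$ volume-preserving Anosov flow with $\dim\bE_s=1$ and $\dim\bE_u\ge2$. Every $\cC^{2+}$ flow whose vector field is sufficiently $\cC^1$-close to that of $\fl{t}$, and whose stable and unstable bundles are not jointly integrable, mixes exponentially with respect to its SRB measure.
\end{thmmain}

The idea behind Theorem~\ref{thm:main} is the following. For large $t$ the function $g\circ\fl{t}$ is almost constant along stable plaques, so the correlation hardly changes if $f$ is averaged along these plaques while it is being transported. Averaging decreases the $L^2$ norm by a definite factor, unless the function is almost constant along stable plaques. Meanwhile the flow makes the function almost constant along unstable plaques. By non-integrability, a function with both properties is almost constant in the flow direction too.

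To make this precise we need two seminorms. All functions to which they are applied are real, bounded, Borel and defined at every point. We write $\norm{\cdot}$ for the norm of $L^2(\mu)$ and $\Delta_rf=f\circ\fl{r}-f$. The distances along strong stable and strong unstable leaves are $\ds$ and $\du$, with value $\infty$ for points on different leaves.

\begin{defin}
A Borel function $v:\cM\to[0,\infty]$ is an \emph{$r$-gradient} of $f$ if
\[
\abs{f(x)-f(y)}\le v(x)+v(y)\quad\text{whenever }\du(x,y)\le r.
\]
For a given $\alpha\in(0,1)$ let\footnote{The minimum exists. The $r$-gradients form a convex set containing $\abs f$, so a minimising sequence converges in $L^2$. The pointwise upper limit of an almost everywhere convergent subsequence is again an $r$-gradient.}
\[
[f]_u=\sup_{r>0}r^{-\alpha}\min\{\norm{v}: v\text{ is an $r$-gradient of }f\},
\qquad
[f]_0=\sup_{r>0}r^{-\alpha}\norm{\Delta_rf}.
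\]
\end{defin}

The flow contracts $[\cdot]_u$ and preserves $\norm{\cdot}$ and $[\cdot]_0$. Our main estimate says that stable averaging contracts the two quantities which the flow preserves.

\begin{thmmain}\label{thm:average}
Under the assumptions of Theorem~\ref{thm:main} there are $\alpha,\theta\in(0,1)$, $C_0>0$ and a linear operator $S$ on bounded Borel functions, symmetric with respect to $\mu$, such that for all $g$ and $x$
\begin{equation}\label{eq:local}
\abs{Sg(x)-g(x)}\le\sup\{\abs{g(y)-g(x)}:\ds(x,y)\le C_0\},
\end{equation}
and such that, whenever $\int f\,d\mu=0$,
\begin{align}
\norm{Sf}&\le\theta\norm{f}+C_0[f]_u,\label{eq:L2}\\
[Sf]_0&\le\theta[f]_0+C_0\big(\norm{f}+[f]_u\big),\label{eq:flow}\\
[Sf]_u&\le C_0\big(\norm{f}+[f]_0+[f]_u\big).\label{eq:unstable}
\end{align}
\end{thmmain}

Several ingredients have well-known sources.
Quadrilaterals with stable and unstable sides are the geometric mechanism in~\cite{Chernov98,Dolgopyat98}, and gaining a fixed factor in $L^2$ in bounded time is Dolgopyat's idea.
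Stable averages appear in~\cite{Liverani04}, and correlations are estimated by comparison with a randomly perturbed system in~\cite{LSV99}.
Our quadrilateral estimate is a form of H\"ormander's commutator inequality for finite differences~\cite{Hormander67}, which was applied to enhanced dissipation in~\cite{ABN22}.
Pointwise gradients are due to Haj{\l}asz~\cite{Hajlasz96}, and are used scale by scale in~\cite{KYZ11}.
We pass from second to first differences as in Marchaud's inequality~\cite{Marchaud27}, and we combine seminorms with small weights as in hypocoercivity~\cite{Villani09}.
As far as we know these ingredients have not previously been combined in this way.

In Section~\ref{sec:anosov} we deduce Theorems~\ref{thm:main} and~\ref{thm:open} from Theorem~\ref{thm:average}, which is proved in Section~\ref{sec:average}. The local coordinates used there are constructed in Appendix~\ref{app:boxes}. The results of~\cite{BW20} on abstract semiflows and twisted operators are neither used nor reproved.
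Throughout, $C$ denotes positive constants which depend only on the flow and may change from line to line.

\section{Anosov Flows}\label{sec:anosov}

There is $\lambda>0$ such that, for $t\ge0$,
\[
\ds(\fl{t}x,\fl{t}y)\le Ce^{-\lambda t}\ds(x,y),
\qquad
\du(\fl{-t}x,\fl{-t}y)\le Ce^{-\lambda t}\du(x,y).
\]
Moreover $\du(\fl{t}x,\fl{t}y)\le C\du(x,y)$ for $0\le t\le1$. Composing gradients with the flow, which preserves $\mu$, we obtain
\begin{equation}\label{eq:transport}
[f\circ\fl{-t}]_u\le Ce^{-\alpha\lambda t}[f]_u\quad(t\ge0),
\qquad
[f\circ\fl{t}]_u\le C[f]_u\quad(0\le t\le1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $S$, $\theta$, $C_0$ from Theorem~\ref{thm:average}. Choose $\epsilon\in(0,1)$ such that $\kappa:=\theta+2C_0\epsilon<1$ and, for some $T>0$, let
\[
\norm{f}_*=\norm{f}+\epsilon[f]_0+\epsilon^2[f]_u,
\qquad
\cL f=S(f\circ\fl{-T}).
\]
Since $S$ is symmetric and $S1=1$ by~\eqref{eq:local}, the operator $\cL$ preserves integrals. If $\int f\,d\mu=0$ then \eqref{eq:L2}--\eqref{eq:transport} give
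\[
\norm{\cL f}_*\le\kappa\norm{f}+\kappa\epsilon[f]_0+Ce^{-\alpha\lambda T}[f]_u,
\]
where $C$ does not depend on $T$. We fix $T$ so large that $Ce^{-\alpha\lambda T}\le\kappa\epsilon^2$. Then $\norm{\cL f}_*\le\kappa\norm{f}_*$.

It suffices to consider $f,g$ of $\cC^1$ norm at most $1$ with $\int f\,d\mu=0$. The constant $C\min(r,1)$ is an $r$-gradient of $f$ and also bounds $\abs{\Delta_rf}$. Hence $\norm{f}_*\le C$ and so $\norm{\cL^jf}\le C\kappa^j$.
Given $t\ge0$, let $n=\lfloor t/T\rfloor$ and
\[
g_j=g\circ\fl{t-jT},\qquad I_j=\int\cL^jf\cdot g_j\,d\mu\qquad(0\le j\le n).
\]
The correlation to be estimated is $I_0$. By the invariance of $\mu$ and the symmetry of $S$,
\[
I_j-I_{j+1}=\int(\cL^jf)\circ\fl{-T}\cdot(g_{j+1}-Sg_{j+1})\,d\mu\qquad(0\le j<n).
\]
Stable contraction and~\eqref{eq:local} show that $\abs{g_{j+1}-Sg_{j+1}}\le Ce^{-\lambda(t-jT)}$. Choosing $\gamma\in(0,\lambda)$ with $\kappa e^{\gamma T}<1$, we conclude that
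\[
\abs{I_0}\le\abs{I_n}+\sum_{j<n}\abs{I_j-I_{j+1}}
\le C\sum_{j=0}^{n}\kappa^je^{-\gamma(t-jT)}\le Ce^{-\gamma t}.
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:open}}
This deduction is the one in~\cite{BW20}, which draws on an observation of Plante~\cite{Plante72}. Let $\bE_{cu}=\bE_0\oplus\bE_u$. By the section theorem of~\cite{HPS77}, the stable bundle of a $\cC^{2+}$ Anosov flow is $\cC^1$ if, for some $t>0$,
\[
\sup_{x\in\cM}\ \|D_x\fl{t}|_{\bE_s}\|\cdot\|D_x\fl{t}|_{\bE_{cu}}\|\cdot\|(D_x\fl{t}|_{\bE_{cu}})^{-1}\|<1 .
\]
For the given flow the third factor is bounded. The first is at most $C|\det D_x\fl{t}|_{\bE_u}|^{-1}$, because volume is preserved and $\dim\bE_s=1$. The second is at most $Ce^{-\lambda t}|\det D_x\fl{t}|_{\bE_u}|$, because $\dim\bE_u\ge2$. So the condition holds for large $t$, and it is $\cC^1$-open. A volume-preserving Anosov flow is transitive and, by structural stability, so are all nearby flows. Theorem~\ref{thm:main} therefore applies to them.\qed

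\section{Stable Averaging}\label{sec:average}

In this section we prove Theorem~\ref{thm:average}. Lemma~\ref{lem:regular} shows that averaging preserves regularity and Lemma~\ref{lem:quad} is the step which uses non-integrability. The two contraction estimates are then consequences of the latter.

\subsection{Basic Estimates}
We work in coordinates where the flow is a translation, the stable leaves are vertical and the unstable leaves are graphs. Let $d=\dim\bE_u$ and, given $\delta>0$, let $Q_j=(-j\delta,j\delta)^{d+1}$. Points of these cubes are written $z=(u,t)$ with $u\in\bR^d$, and $z_r$ stands for $(u,t+r)$. The following lemma is proved in Appendix~\ref{app:boxes}. It fixes the exponent~$\alpha$.

\begin{lem}\label{lem:boxes}
There are $\alpha\in(0,1)$, $c,r_0>0$ and open sets $B_1,\dots,B_N\subset\cM$, called boxes, as follows. Each box has continuous coordinates $(z,s)\in Q_4\times\Sigma$, where $\Sigma$ is a disc and $\operatorname{diam}Q_4\le1$. The cores $Q_1\times\Sigma$ of the boxes cover~$\cM$. In each box:
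\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} The flow is given by $\fl{r}(z,s)=(z_r,s)$. Each plaque $\{z\}\times\Sigma$ has $\ds$-diameter at most $C$. If $x=(z,s)$ with $z\in Q_3$ and $\du(x,y)\le r_0$, then $y=(z',s)$ with $\abs{z-z'}\le C\du(x,y)$.
\item\label{B2} There is a function $\tau(u,s)$, with $\partial_u\tau$ continuous and bounded, such that any two points $x=(u,t,s)$, $y=(u',t',s)$ satisfy
\[
\du(x,\fl{b}y)\le C\abs{u-u'},\quad\text{where } b=t-t'+\tau(u',s)-\tau(u,s).
\]
\item\label{B3} $d\mu=\rho(u,s)\,dz\,dm(s)$, where $m$ is a finite measure of full support on $\Sigma$, $C^{-1}\le\rho\le C$ and $\abs{\rho(u,s)-\rho(u',s)}\le C\abs{u-u'}^\alpha$.
\item\label{B4} There are non-empty open sets $V,V'\subset\Sigma$ such that
\[
\partial_{u_1}\tau(u,s)-\partial_{u_1}\tau(u,s')\ge c\quad\text{for all }u\text{ and all }s\in V,\ s'\in V'.
\]
\end{enumerate}
\end{lem}

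\noindent
The objects $\delta,\Sigma,\tau,\rho,m,V,V'$ depend on the box, but we suppress this in the notation. We will decrease $r_0\le1$ finitely many times.

Let $\omega(f,r)=\sup_{\abs\sigma\le r}\norm{\Delta_\sigma f}$. The invariance of $\mu$ gives $\omega(f,r)\le r^\alpha[f]_0$ and $\omega(f,nr)\le n\,\omega(f,r)$ for integers $n\ge1$.
We first combine regularity along unstable leaves and along the flow.

\begin{lem}\label{lem:weak}
For every $f$ and $r\in(0,1]$ there is a Borel function $G\ge0$ with $\norm{G}\le C(r^\alpha[f]_u+\omega(f,r))$ such that, in each box,
\[
\abs{f(z,s)-f(z',s)}\le G(z,s)+G(z',s)\quad\text{whenever }\abs{z-z'}\le r.
\]
\end{lem}

\begin{proof}
Let $x=(z,s)$, $y=(z',s)$ and take $b$ from~\ref{B2}. For some constant $L$, independent of $x,y,r$, we have $\abs b\le Lr$ and $\du(\fl{\sigma}x,\fl{\sigma+b}y)\le Lr$ for all $\sigma\in[0,r]$. Let $v$ be an $Lr$-gradient of $f$ of least norm and let $k_\sigma=\abs{\Delta_\sigma f}+v\circ\fl{\sigma}$. Then
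\[
\abs{f(x)-f(y)}\le k_\sigma(x)+k_{\sigma+b}(y)\quad\text{for all }\sigma\in[0,r].
\]
Averaging over $\sigma$ shows that we may take $G=\frac1r\int_{\abs\sigma\le(L+1)r}k_\sigma\,d\sigma$. The bound on $\norm{G}$ is Minkowski's inequality.
\end{proof}

\subsection{The Averaging Operator}
In each box let
\[
\Pi f(z)=\int_\Sigma f(z,s)\,w(u,s)\,dm(s),
\qquad
w(u,s)=\frac{\rho(u,s)}{\int_\Sigma\rho(u,\cdot)\,dm}.
\]
This is the orthogonal projection, in $L^2$ of the box, onto the functions of $z$ alone. The weight $w$ satisfies the same kind of bounds as $\rho$ in~\ref{B3}. Fix a Lipschitz function $a(z)\in[0,1]$ which equals $1$ on $Q_2$ and vanishes outside $Q_3$. Let $Rf=a\cdot(f-\Pi f)$ in the box and $Rf=0$ elsewhere. Writing $R_i$ for the operator belonging to $B_i$, we define
\[
Sf=f-\frac1N\sum_{i=1}^NR_if .
\]
Multiplication by $a$ commutes with $\Pi$, so $S$ is symmetric. Property~\eqref{eq:local} follows from~\ref{B1}. Since
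\[
\norm{h-Rh}^2=\norm{h}^2-\int(2a-a^2)\abs{h-\Pi h}^2\,d\mu,
\]
convexity of $\norm{\cdot}^2$ shows that, for each box,
\begin{equation}\label{eq:energy}
\cE(h):=\norm{h}^2-\norm{Sh}^2\ \ge\ \frac1N\int_{Q_2\times\Sigma}\abs{h-\Pi h}^2\,d\mu .
\end{equation}
In particular $\norm{Sh}\le\norm{h}$.

\begin{lem}\label{lem:regular}
Estimate~\eqref{eq:unstable} holds, and $\norm{\Delta_rSf-S\Delta_rf}\le Cr\norm{f}$ for $0<r\le r_0$.
\end{lem}

\begin{proof}
It is enough to prove both statements for a single $R$ in place of $S$. Take $r_0<\delta$. Because $w$ does not depend on $t$,
\[
\Delta_rRf-R\Delta_rf=\big(a(z_r)-a(z)\big)\cdot\big(f\circ\fl{r}-\Pi(f\circ\fl{r})\big)
\]
in the box, and the left side vanishes elsewhere. This gives the second statement.

For the first we need $r$-gradients of $Rf$. If $r>r_0$ we use $\abs{Rf}$, whose norm is at most $\norm{f}\le Cr^\alpha\norm{f}$. Let $r\le r_0$ and $\du(x,y)\le r$. By~\ref{B1}, either $Rf$ vanishes at both points, or $x=(z,s)$ and $y=(z',s)$ with $\abs{z-z'}\le Cr\le1$. In the second case take $G$ from Lemma~\ref{lem:weak} at scale $Cr$ and let $F=G+r^\alpha\abs f$. Then
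\begin{align*}
\abs{f(x)-f(y)}&\le F(x)+F(y),\\
\abs{\Pi f(z)-\Pi f(z')}&\le C\big(\Pi F(z)+\Pi F(z')\big),\\
\abs{a(z)-a(z')}\abs{f(y)-\Pi f(z')}&\le C\big(F(y)+\Pi F(z')\big).
\end{align*}
The middle line follows by integrating the inequality of Lemma~\ref{lem:weak} over $\Sigma$, since $w$ is bounded above and below and is $\alpha$-H\"older in $u$. Thus $C(F+\Pi F)$, extended by zero outside the box, is an $r$-gradient of $Rf$. Its norm is at most $C\norm{F}\le Cr^\alpha(\norm{f}+[f]_0+[f]_u)$.
\end{proof}

\subsection{Quadrilaterals}
A displacement by $r$ along the flow can be achieved by two stable steps of bounded length and two unstable steps of length $O(r)$. The stable steps are paid for by $\cE$ and the unstable ones by $[\cdot]_u$.

\begin{lem}\label{lem:quad}
There is $K\ge4$ such that, for all $h$ and $0<r\le r_0$,
\[
\norm{\Delta_rh}^2\le K\big(\cE(h)+r^{2\alpha}[h]_u^2\big).
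\]
\end{lem}

\begin{proof}
Denote the quantity in brackets by $A^2$. Fix a box and let $H=\Pi h$. Fix also $s\in V$, $s'\in V'$ and let $\Theta=\tau(\cdot,s)-\tau(\cdot,s')$, so that $c\le\partial_{u_1}\Theta\le C$ by~\ref{B2} and~\ref{B4}. For $z=(u,t)\in Q_1$ define $z'=(u',t')$ by
\[
u'-u\in\bR\times\{0\}^{d-1},\qquad\Theta(u')=\Theta(u)+r,\qquad t'=t+\tau(u',s)-\tau(u,s).
\]
If $r_0$ is small then $z'$ exists and is unique, $\abs{u'-u}\le r/c$, and $z',z_r\in Q_2$. The map $z\mapsto z'$ is injective and $\cC^1$, with Jacobian $\partial_{u_1}\Theta(u)/\partial_{u_1}\Theta(u')\ge c/C$.

Our choice of $z'$ means that
\[
t'-\tau(u',s)=t-\tau(u,s),\qquad t'-\tau(u',s')=(t+r)-\tau(u,s').
\]
By~\ref{B2} there is therefore a constant $L$ such that $(z,s)$ is within $\du$-distance $Lr$ of $(z',s)$, and $(z',s')$ is within $\du$-distance $Lr$ of $(z_r,s')$. Let $v$ be an $Lr$-gradient of $h$ of least norm and let $F=v+\abs{h-H}$. Then $\int_{Q_2\times\Sigma}F^2\,d\mu\le CA^2$ by~\eqref{eq:energy}. Comparing both $H(z)$ and $H(z_r)$ with $H(z')$, we find
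\[
\abs{H(z_r)-H(z)}\le F(z,s)+F(z',s)+F(z',s')+F(z_r,s').
\]
We square, integrate over $z\in Q_1$ and change variables to obtain
\[
\int_{Q_1}\abs{H(z_r)-H(z)}^2\,dz\le C\int_{Q_2}\big(F(z,s)^2+F(z,s')^2\big)\,dz .
\]
The left side does not depend on $(s,s')$. Averaging over $V\times V'$ with respect to $m\times m$ and using~\ref{B3}, we see that it is at most $CA^2$. Finally, at every point $(z,s)$ of the core,
\[
\abs{\Delta_rh(z,s)}\le F(z_r,s)+\abs{H(z_r)-H(z)}+F(z,s).
\]
So the integral of $\abs{\Delta_rh}^2$ over the core is at most $CA^2$, and the cores cover $\cM$.
\end{proof}

At unit scale this yields a Poincar\'e inequality.

\begin{lem}\label{lem:poincare}
If $\int h\,d\mu=0$ then $\norm{h}^2\le C\big(\cE(h)+[h]_u^2\big)$.
\end{lem}

\begin{proof}
Let $A^2=\cE(h)+[h]_u^2$. By Lemma~\ref{lem:quad}, $\omega(h,1)\le C\omega(h,r_0)\le CA$. Hence the function $G$ given by Lemma~\ref{lem:weak} for $r=1$ satisfies $\norm{G}\le CA$. In the box $B_i$ let $F=G+\abs{h-\Pi h}$, so that $\int_{Q_1\times\Sigma}F^2\,d\mu\le CA^2$ by~\eqref{eq:energy}, and
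\[
\abs{h(z,s)-\Pi h(z')}\le F(z,s)+F(z',s)\quad\text{for all }z,z'\in Q_1,\ s\in\Sigma.
\]
Square and integrate in $z$, $s$ and $z'$. It follows that, for some $z'$, the constant $c_i=\Pi h(z')$ satisfies $\int_{Q_1\times\Sigma}\abs{h-c_i}^2\,d\mu\le CA^2$.
If the cores of $B_i$ and $B_j$ meet then their intersection has positive measure, and so $\abs{c_i-c_j}\le CA$. As $\cM$ is connected, $\abs{c_i-c_1}\le CA$ for every $i$. Therefore $\norm{h}\le\norm{h-c_1}\le CA$.
\end{proof}

\subsection{Contraction}
We now complete the proof of Theorem~\ref{thm:average}. Only \eqref{eq:L2} and~\eqref{eq:flow} remain. Lemma~\ref{lem:poincare}, where we may assume $C>1$, can be rewritten as
\[
\norm{Sf}^2\le(1-C^{-1})\norm{f}^2+[f]_u^2,
\]
and this implies~\eqref{eq:L2}.

For~\eqref{eq:flow} let $0<r\le r_0$ and $h=\Delta_rf$. Then $[h]_u\le C[f]_u$ by~\eqref{eq:transport}. Since $\Delta_{2r}f=h\circ\fl{r}+h$ and $\Delta_rh=h\circ\fl{r}-h$, the parallelogram law gives
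\[
\norm{\Delta_{2r}f}^2+\norm{\Delta_rh}^2=4\norm{h}^2 .
\]
We insert this into Lemma~\ref{lem:quad}:
\begin{align*}
\norm{Sh}^2&\le\norm{h}^2-\tfrac1K\norm{\Delta_rh}^2+r^{2\alpha}[h]_u^2\\
&=\big(1-\tfrac4K\big)\norm{h}^2+\tfrac1K\norm{\Delta_{2r}f}^2+r^{2\alpha}[h]_u^2\\
&\le r^{2\alpha}\Big(\big(1-\tfrac{4-4^\alpha}{K}\big)[f]_0^2+C[f]_u^2\Big).
\end{align*}
The coefficient of $[f]_0^2$ is less than $1$ because $\alpha<1$. By Lemma~\ref{lem:regular} there is thus $\theta<1$ such that
\[
\norm{\Delta_rSf}\le\norm{Sh}+Cr\norm{f}\le r^\alpha\big(\theta[f]_0+C[f]_u+C\norm{f}\big).
\]
For $r>r_0$ we simply have $\norm{\Delta_rSf}\le2\norm{f}\le Cr^\alpha\norm{f}$. This proves~\eqref{eq:flow} and hence Theorem~\ref{thm:average}.\qed

\begin{rem}
The differentiability of the stable foliation serves two purposes. Averaging loses no more than a constant factor in the unstable scale (Lemma~\ref{lem:regular}), and a displacement by $r$ along the flow needs unstable steps of size only $O(r)$ (Lemma~\ref{lem:quad}). The argument does not cover foliations which are merely H\"older.
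\end{rem}

\appendix

\section{The Construction of the Boxes}\label{app:boxes}

Here we prove Lemma~\ref{lem:boxes}. Let $W^s$, $W^u$ and $W^{cu}$ be the strong stable, strong unstable and weak unstable foliations. We use the following classical facts about transitive $\cC^{1+}$ Anosov flows. See \cite{Anosov67,Plante72,FH19} for the foliations, \cite{BR75,PS82} for the measure and~\cite{Climenhaga20} for an account of its product structure.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} These foliations are continuous and have $\cC^{1+}$ leaves, and $W^s$, $W^{cu}$ have local product structure. Every weak stable leaf is dense.
\item\label{F2} The SRB measure has full support. Its conditional measures on local weak unstable leaves have positive densities with respect to volume, and the logarithms of these densities are uniformly H\"older.
\item\label{F3} The stable holonomies between nearby local weak unstable leaves have Jacobians whose logarithms are uniformly H\"older.\footnote{This is immediate if $\bE_s$ is $\cC^{1+}$. In general \ref{F2} and~\ref{F3} are the usual distortion estimates for the H\"older function $J=|\det D\fl{1}|_{\bE_{cu}}|$. The ratio of the densities at $y\in W^u(x)$ and at $x$ is $\prod_{n\ge1}J(\fl{-n}x)/J(\fl{-n}y)$, and the Jacobian at $x$ of the holonomy taking $x$ to $y\in W^s(x)$ is $\prod_{n\ge0}J(\fl{n}x)/J(\fl{n}y)$.}
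\end{enumerate}
Since $\bE_s$ is $\cC^1$, the Frobenius theorem provides $\cC^1$ foliation charts for $W^s$. By compactness it suffices to construct, for each $p\in\cM$, a box whose core contains $p$.

\subsection{Coordinates}
Let $\iota$ be a $\cC^{1+}$ parametrisation of $W^u_\loc(p)$ with $\iota(0)=p$. For $x$ near $p$ define $z=(u,t)$ and $s$ by
\[
\{\fl{t}\iota(u)\}=W^s_\loc(x)\cap W^{cu}_\loc(p),
\qquad
\{s\}=W^{cu}_\loc(x)\cap W^s_\loc(p).
\]
By local product structure these are continuous coordinates near $p$. The box will be $Q_4\times\Sigma$, where $\Sigma$ is a small open disc about $p$ in $W^s_\loc(p)$ and $\delta$ is small, so that it lies well inside the coordinate neighbourhood.

The flow permutes the stable leaves and preserves the weak unstable ones, so it translates $t$. The map $z$ is a $\cC^1$ submersion with $\ker Dz=\bE_s$, and $\bE_{cu}$ is a continuous complement of $\bE_s$. Hence $z$ is a $\cC^1$ chart on each weak unstable plaque $\{s=\text{const}\}$, and $Dz|_{\bE_{cu}}$ and its inverse are bounded uniformly in $s$. This gives~\ref{B1}.

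Within such a plaque the strong unstable leaves are $\cC^1$ hypersurfaces which are transverse to the flow and permuted by it. They are therefore the graphs $t=\tau(u,s)+\text{const}$ of a function which is $\cC^1$ in $u$, normalised by $\tau(0,s)=0$. Note that $\tau(\cdot,p)=0$. The graph of the linear form $\partial_u\tau(u,s)$ is $Dz(\bE_u(u,t,s))$, so $\partial_u\tau$ is continuous, and it is bounded on the box. Lifting the segment from $u$ to $u'$ to the unstable leaf of $x$ gives~\ref{B2}.

\subsection{Non-integrability}
For $y\in W^s(x)$ let $P_{x,y}:\bE_{cu}(x)\to\bE_{cu}(y)$ be the derivative of the stable holonomy. It is well defined because stable leaves are simply connected. These maps satisfy $P_{y,y'}P_{x,y}=P_{x,y'}$, they commute with $D\fl{t}$, and they depend continuously on $(x,y)$ as long as $\ds(x,y)$ stays bounded. Call the pair $(x,y)$ \emph{flat} if $P_{x,y}\bE_u(x)=\bE_u(y)$. In our coordinates the stable holonomy preserves $z$, so $(u,t,s)$ and $(u,t,s')$ form a flat pair exactly when $\partial_u\tau(u,s)=\partial_u\tau(u,s')$.

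We claim that $\partial_u\tau(0,s_1)\ne0$ for some $s_1\in\Sigma$. If not, $(p,y)$ is flat for all $y\in\Sigma$. As $t\to\infty$, the sets $\fl{-t}\Sigma$ contain arbitrarily large stable balls about $\fl{-t}p$. Every accumulation point of the backward orbit of $p$ therefore belongs to
\[
Z=\{x\in\cM:(x,y)\text{ is flat for all }y\in W^s(x)\}.
\]
So $Z$ is non-empty. It is also closed, invariant under the flow and a union of stable leaves, whence $Z=\cM$ by~\ref{F1}. Consequently $\partial_u\tau\equiv0$ in the coordinates about every point of $\cM$, which means that $\ker dt=\bE_s\oplus\bE_u$. The level sets of the $\cC^1$ functions $t$ then form a foliation tangent to $\bE_s\oplus\bE_u$, contrary to assumption. This proves the claim.

After a linear change of $u$ we have $\partial_{u_1}\tau(0,s_1)>0=\partial_{u_1}\tau(0,p)$. By continuity, \ref{B4} holds for small neighbourhoods $V$ of $s_1$ and $V'$ of $p$, provided that $\delta$ is small enough. We now fix $\delta$.

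\subsection{The Measure}
Restrict $\mu$ to the box and let $m$ be its image under the coordinate $s$. Like $\mu$, it has full support. On a weak unstable plaque the chart $z$ is a stable holonomy followed by a fixed $\cC^{1+}$ chart. By \ref{F2} and~\ref{F3}, for $m$-almost every $s$ the conditional measure on the plaque is $\rho(z,s)\,dz$, where $\log\rho(\cdot,s)$ is uniformly $\alpha$-H\"older for some $\alpha\in(0,1)$. Being a probability density on $Q_4$, the function $\rho(\cdot,s)$ is then uniformly bounded above and below. It does not depend on $t$, because $\mu$ is invariant under the flow. Setting $\rho=1$ for the remaining null set of $s$, we obtain~\ref{B3}. This completes the proof of Lemma~\ref{lem:boxes}.\qed

\end{document}
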